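# The decision problem for structural extensions of FLₑ and for uninorm logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which extensions of the commutative full Lambek calculus $\mathbf{FL_e}$ by finitely many simple structural rules have decidable deducibility, and exactly which have decidable provability. This completes the classification begun by Galatos and St. John. We also prove that uninorm logic $\mathbf{UL}$ and involutive uninorm logic $\mathbf{IUL}$ are decidable, as are all their extensions by finitely many simple rules. The decidability proofs use infinite countermodels that have finite arithmetical descriptions.

## 1. Introduction

A *commutative residuated lattice* is a lattice with a commutative monoid operation and an operation $\to$ such that $xy\le z\iff y\le x\to z$. These algebras form a variety $\mathsf{CRL}$. With an extra constant $0$ (*pointed* algebras) they are the algebraic semantics of $\mathbf{FL_e}$.

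Provability in an extension of $\mathbf{FL_e}$ corresponds to the equational theory of its variety. Deducibility from finitely many hypotheses corresponds to the quasiequational theory, which is decidable exactly when the universal theory is. If the axioms do not mention $0$, this constant behaves as a variable and can be ignored.

For $d\in\mathbb N^k$ write $x^d=x_1^{d_1}\cdots x_k^{d_k}$, and let $\mathbf 1=(1,\dots,1)$. A *rule* is an inequality
$$[f,D]:\qquad x^f\le\bigvee_{d\in D}x^d,$$
where $f\in\mathbb N^k$ and $D\subseteq\mathbb N^k$ is finite and nonempty. It is *simple* if $f=\mathbf 1$. A simple rule is the algebraic form of the structural rule
$$\frac{\Sigma,\Delta_1^{d_1},\dots,\Delta_k^{d_k}\Rightarrow\Pi\qquad(d\in D)}{\Sigma,\Delta_1,\dots,\Delta_k\Rightarrow\Pi}.$$
Every finite set of $\{\vee,\cdot,1\}$-equations defining a nontrivial subvariety of $\mathsf{CRL}$ is equivalent to a finite set of simple rules ([GJ], [GS, §5]). Throughout, $\Gamma$ denotes a finite set of simple rules.

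An *instance* of $[f,D]$ is a rule $[\sigma f,\sigma D]$, where $\sigma$ is a matrix over $\mathbb N$. Following [GS], a rule $[f,D]$ in $k\ge1$ variables is *spinal* if all entries of $f$ are positive, $f\notin D$, and $D\setminus\{0\}=\{v_1,\dots,v_k\}$, where the last nonzero entry of $v_j$ is its $j$th. A simple rule is *prespinal* if it has a spinal instance or the instance $x\le1$. Otherwise it is *spineless*. The instance $x\le1$ arises exactly when a variable is absent from the right side, a case that [GS] excludes by convention.

### Previous results

- If $\Gamma$ implies a knotted law $x^n\le x^m$ with $n\ne m$, then deducibility is decidable, by the finite embeddability property [BvA, vA, GJ]. Galatos, Greati, Ramanayake and St. John [GGRS] give complexity bounds and treat hypersequent extensions of these logics.
- Call $[\mathbf 1,D]$ *non-duplicating* if $D\subseteq\{0,1\}^k$. Extensions by finitely many such rules have decidable provability, by cut elimination [GJ].
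- Galatos and St. John [GS] proved that deducibility is undecidable if every rule in $\Gamma$ is spineless. They proved that provability is undecidable if, in addition, some rule has a one-variable instance in which every exponent on the right exceeds the exponent on the left. The general prespinal case, including $x\le1\vee x^2$, was left open, as was provability for most other rules.
- $\mathbf{UL}$ is the logic of bounded pointed commutative residuated chains. $\mathbf{IUL}$ is the logic of the *involutive* ones, which satisfy $(x\to0)\to0=x$ [MM]. To our knowledge, their decidability has been open since their introduction. Recently Draisma, Metcalfe and Santschi [DMS] proved that totally ordered commutative monoids, without residuals, have a decidable universal theory.

### New results

The classification needs one new notion.

**Definition.** A simple rule $[\mathbf 1,D]$ is *tilted* if there are $a,b\in\mathbb N^k$ such that every $d\in D$ satisfies
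$$a\cdot d<a\cdot\mathbf 1,\qquad\text{or}\qquad a\cdot d=a\cdot\mathbf 1\ \text{ and }\ b\cdot d>b\cdot\mathbf 1.$$

A set $S\subseteq\mathbb N^n$ is *closed under* $[f,D]$ if
$$c+\sigma D\subseteq S\ \Longrightarrow\ c+\sigma f\in S\qquad(c\in\mathbb N^n,\ \sigma\in\mathbb N^{n\times k}).$$
It is *$\Gamma$-closed* if it is closed under every rule in $\Gamma$. It is *Presburger* if it is first-order definable in $(\mathbb N,+)$.

**Theorem 1.** *The following are equivalent.*

(a) *Deducibility in $\mathbf{FL_e}+\Gamma$ is decidable.*

(b) *Every finitely presented algebra in $\mathsf{CRL}+\Gamma$ has a decidable word problem.*

(c) *For every $n$, every $\Gamma$-closed subset of $\mathbb N^n$ is Presburger.*

(d) *$\Gamma$ contains a prespinal rule and a tilted rule, possibly the same one.*

Condition (d) is decidable. A spinal instance has at most $|D|$ variables, so both properties are expressed by Presburger sentences.

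**Theorem 2.** *Provability in $\mathbf{FL_e}+\Gamma$ is decidable if and only if $\Gamma$ satisfies* (d) *or is equivalent over $\mathsf{CRL}$ to a finite set of non-duplicating simple rules.*

**Theorem 3.** *For every $\Gamma$, possibly empty, the pointed commutative residuated chains satisfying $\Gamma$ have a decidable universal theory. The same holds if the chains are required to be bounded, involutive, or both. In particular, provability and deducibility in $\mathbf{UL}$ and $\mathbf{IUL}$ are decidable.*

The next corollary settles every open entry of the table in [GS, §9.1].

**Corollary 4.** *Let $n\ge1$, and let $P\subseteq\mathbb N$ be finite and nonempty with $n\notin P$. For the extension of $\mathbf{FL_e}$ by $x^n\le\bigvee_{m\in P}x^m$, provability and deducibility are both decidable if $|P|=1$, or if $P=\{0,m\}$ with $m<n$. In all other cases both are undecidable.*

For example, $x\le1\vee x^2$ and $x\le x^2\vee x^3$ each give an undecidable logic. Together they give a decidable one, since the first is prespinal and the second is tilted.

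The main work is the implication (d)$\Rightarrow$(c). For the single rule $xy\le1\vee x\vee y$, it is the theorem of Eilenberg and Schützenberger on slices [ES]. See [HK] for a related result on sets of integers. Searching for Presburger countermodels is analogous to Leroux's algorithm for vector addition systems [Le].

**Notation.** Vectors are ordered coordinatewise, $e_i$ is a unit vector, and $|x|$ is the maximum norm. For integers $a\le b$, $[a,b]$ is the integer interval. For a set $F$ of vectors, $kF=\{kx:x\in F\}$.

## 2. Closed sets and certificates

Intersections and increasing unions of $\Gamma$-closed sets are $\Gamma$-closed. So are their preimages under affine maps with coefficients in $\mathbb N$.

We recall the phase-space construction [Gi, GJ]. Let $\mathcal S$ be a family of subsets of $\mathbb N^n$. Its *basic sets* are
$$S/c=\{x\in\mathbb N^n:x+c\in S\}\qquad(S\in\mathcal S,\ c\in\mathbb N^n).$$
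Let $\mathbf P(\mathcal S)$ consist of all intersections of basic sets, and let $\gamma X$ be its least member containing $X$. Then $\mathbf P(\mathcal S)$ is a complete commutative residuated lattice. Meet is intersection, and
$$X\vee Y=\gamma(X\cup Y),\quad XY=\gamma(X+Y),\quad 1=\gamma\{0\},\quad X\to Y=\{z:X+z\subseteq Y\}.$$
Moreover, $\gamma X\cdot\gamma Y=\gamma(X+Y)$ for arbitrary $X,Y\subseteq\mathbb N^n$.

**Lemma 2.1.**

(i) *If $A\in\mathsf{CRL}$ satisfies a rule, $h:\mathbb N^n\to A$ is a monoid homomorphism, and $b\in A$, then $\{x:h(x)\le b\}$ is closed under that rule.*

(ii) *If all members of $\mathcal S$ are $\Gamma$-closed, then $\mathbf P(\mathcal S)$ satisfies $\Gamma$.*

(iii) *A $\Gamma$-closed set is closed under every rule valid in $\mathsf{CRL}+\Gamma$.*

*Proof.* (i) Multiplication distributes over joins, so $h(c+\sigma f)\le\bigvee_dh(c+\sigma d)$.

(ii) Let $[\mathbf 1,D]\in\Gamma$ and $X_1,\dots,X_k\in\mathbf P(\mathcal S)$. The set $Z=\bigvee_dX^d$ is $\Gamma$-closed. If $x_i\in X_i$, then $\sum d_ix_i\in Z$ for every $d\in D$, so $\sum x_i\in Z$. Hence $X_1\cdots X_k\subseteq Z$.

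(iii) Use (ii), and apply (i) to $\mathbf P(\{S\})$ with $h(x)=\gamma\{x\}$ and $b=S$. ∎

Let $\mathcal K$ be the class of pointed commutative residuated lattices satisfying $\Gamma$. We may also require its members to be bounded, totally ordered or involutive, in any combination.

Let $\varphi$ be a Boolean combination of inequalities between terms. List its subterms as $t_1,\dots,t_n$. In the involutive case, first add $0$ to the list, and then add $t\to0$ for every term $t$ listed so far.

A *certificate* for $\varphi$ is a tuple of $\Gamma$-closed sets $S_1,\dots,S_n\subseteq\mathbb N^n$ satisfying the following conditions, for all indices and all $x,y,u,v\in\mathbb N^n$.

- **(C1)** $e_i\in S_i$. If $x\in S_i$ and $y+e_i\in S_l$, then $x+y\in S_l$.
- **(C2)** If $t_k$ is $t_it_j$, $1$, $t_i\vee t_j$ or $\bot$, let $X$ be $\{e_i+e_j\}$, $\{0\}$, $\{e_i,e_j\}$ or $\varnothing$, respectively. Then $y+e_k\in S_l\iff y+X\subseteq S_l$.
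- **(C3)** If $t_k$ is $t_i\wedge t_j$, $t_i\to t_j$ or $\top$, then $S_k$ is $S_i\cap S_j$, $S_j/e_i$ or $\mathbb N^n$, respectively.
- **(C4)** $\varphi$ is true when $t_i\le t_j$ is read as $e_i\in S_j$.
- **(C5)** (Chains only.) If $x+u\in S_i$ and $y+v\in S_j$, then $y+u\in S_i$ or $x+v\in S_j$.
- **(C6)** (Involutive case only.) Each $S_i$ equals $S_o/e_j$ for some $j$, where $t_o=0$.

Being a certificate is expressed by a universal sentence in $(\mathbb N,+,0,1,S_1,\dots,S_n)$, computable from $\varphi$.

**Lemma 2.2.** *The formula $\varphi$ is satisfiable in $\mathcal K$ if and only if it has a certificate. If a satisfying valuation gives $t_i$ the value $a_i$, one may take $S_i=\{x:a_1^{x_1}\cdots a_n^{x_n}\le a_i\}$.*

*Proof.* The displayed sets are $\Gamma$-closed by Lemma 2.1, and the other conditions follow directly from the axioms of $\mathcal K$.

Conversely, given a certificate, work in $\mathbf P(\{S_1,\dots,S_n\})$, which satisfies $\Gamma$. By (C1), $\gamma\{e_i\}=S_i$. Give $t_i$ the value $S_i$ when $t_i$ is a variable or $0$. Condition (C2) says that $\gamma\{e_k\}=\gamma X$, and we have $\gamma\{e_i\}\to S_j=S_j/e_i$. So by (C2), (C3) and induction, every $t_k$ has value $S_k$. Since $S_i\subseteq S_j\iff e_i\in S_j$, the formula $\varphi$ holds.

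Under (C5) the basic sets form a chain, and hence so do their intersections. Under (C6) every basic set has the form $\gamma\{c\}\to S_o$. Every element is then a meet of negations, hence a negation, and so equals its double negation. ∎

Since $\mathcal K$ is finitely axiomatized, the unsatisfiable formulas $\varphi$ are recursively enumerable. To decide its universal theory, it therefore suffices to enumerate the satisfiable ones.

If (c) holds, we do this by enumerating tuples of Presburger formulas and testing, in Presburger arithmetic, whether they define a certificate. This proves (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is immediate.

## 3. Closed sets are Presburger

In this section we assume (d) and prove (c).

### 3.1. Normal forms

**Lemma 3.1.** *The variety $\mathsf{CRL}+\Gamma$ satisfies a rule of one of the following forms:*

- **(P)** $x^p\le1\vee x^q$, *with $p,q\ge1$ and $p\ne q$;*
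- **(T)** *a spinal rule $[f,\{0,v_1,\dots,v_k\}]$ with $k\ge2$ and $f=v_k+te_1$, where $t\ne0$.*

*Proof.* The law $x\le1$ implies $x^2\le1\vee x$. Otherwise take a spinal instance of a rule in $\Gamma$ and add the joinand $1$. Let $j$ be the last position at which $f$ and $v_k$ differ. Substitute $1$ for the first $j-1$ variables. This gives (P) if $j=k$, and (T) otherwise. ∎

**Lemma 3.2.** *There are integers $N,C\ge1$ such that the following hold for every $\Gamma$-closed $S\subseteq\mathbb N^n$ and every $x\in\mathbb Z^n$.*

- **(Y)** *Let $u,v\in\mathbb N^n$. Suppose that $x-iu+jv\in S$ for all $i\in[1,N]$ and $j\in[-N,N]$, and that $x+jv\in S$ for all $j\in[1,N]$. Then $x\in S$.*
- **(W)** *Let $y\in\mathbb N^n$ and $w\in\mathbb Z^n$ satisfy $y_l\ge C|w_l|$ for every $l$. If $x+jy-iw\in S$ for all $i\in[1,C]$ and $j\in[-C,C]$, then $x\in S$.*

*Proof.* Let $a,b$ witness that $[\mathbf 1,D]\in\Gamma$ is tilted. Choose $N$ at least as large as $a\cdot\mathbf 1$, $b\cdot\mathbf 1$ and every $b\cdot d$. For (Y), put
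$$\sigma e_l=a_lu+b_lv,\qquad c=x-(a\cdot\mathbf 1)u-(b\cdot\mathbf 1)v.$$
Since $x-Nu-Nv\in S$, we have $c\ge0$. Each $c+\sigma d$ is one of the points assumed to lie in $S$, and $c+\sigma\mathbf 1=x$.

For (W), take $C=(N+1)^2$ and apply (Y) with $u=y+(N+1)w$ and $v=y-w$. We have
$$x-iu+jv=x+(j-i)y-((N+1)i+j)w.$$
For all pairs required by (Y), including those with $i=0$, we have $|j-i|\le C$ and $1\le(N+1)i+j\le C$. ∎

Until §3.4 we assume (P). Thus every $\Gamma$-closed set $Y\subseteq\mathbb N^n$ satisfies
$$a\in Y,\quad a+qv\in Y,\quad v\in\mathbb N^n\quad\Longrightarrow\quad a+pv\in Y.\tag{1}$$

### 3.2. From cubes to an orthant

**Lemma 3.3.** *If a $\Gamma$-closed set $T\subseteq\mathbb N^m$ contains a translate of $[0,R]^m$ for every $R$, then it contains a translate of $\mathbb N^m$.*

*Proof.* Suppose first that $p>q$. Substituting $1\vee x$ in (P) gives $x^{q+1}\le1\vee x\vee\dots\vee x^q$. A translate of $[0,q]^m$ in $T$ therefore extends to an orthant, one coordinate at a time.

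Now let $p<q$ and $\lambda=p/q$. For $r\ge0$ put
$$T_r=\{z\in\mathbb R^m:\text{ every }x\in\mathbb Z^m\text{ with }|x-z|\le r\text{ lies in }T\}.$$
Each $T_r$ is nonempty. For $r\ge1$, all coordinates of its points are at least $r-1$.

*Step 1. If $b\le z$ lie in $T_{r+2q}$, then the segment joining them lies in $T_r$.*

Suppose that $y\le y'$, and that one of these points lies in $T_q$ and the other in $T_{2q}$. We claim that $y^*=y+\lambda(y'-y)$ lies in $T_q$.

Let $x=y^*+e$ be an integer point with $|e|\le q$. Round the coordinates of $(y'-y)/q$ up or down to get $v=(y'-y)/q+\eta\in\mathbb N^m$, where $|\eta|<1$. Then
$$x-pv=y+(e-p\eta),\qquad x+(q-p)v=y'+(e+(q-p)\eta).$$
Both errors have norm at most $2q$. We can choose the rounding so that, in either prescribed error, the two summands have weakly opposite signs in every coordinate. That error then has norm at most $q$. So both points can be placed in $T$, and (1) gives $x\in T$. This proves the claim.

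Now let $b\le z$ lie in $T_{2q}$. Let $\Theta$ be the set of real $\theta$ with $0\le\theta\le1$ and $b+\theta(z-b)\in T_q$. It contains $0$ and $1$. By the claim, it is closed under $\theta\mapsto\lambda\theta$ and $\theta\mapsto\lambda+(1-\lambda)\theta$. The images of these two contractions cover the unit interval, so $\Theta$ is dense. Hence every integer point of the segment lies in $T$. Translating by vectors of norm at most $r$ gives Step 1.

*Step 2. Directions.*

Call a nonzero real vector $u\ge0$ a *direction* if every $T_r$ contains a ray $b+\mathbb R_{\ge0}u$.

Suppose that $z_k\in T_k$ and that $z_k/|z_k|\to u$ along a subsequence. Let $b\in T_{r+2q+1}$. For large $k$ we have $z_k\ge b$, so by Step 1 the segment from $b$ to $z_k$ lies in $T_{r+1}$. Taking limits gives
$$b+\mathbb R_{\ge0}u\subseteq T_r\qquad\text{for every }b\in T_{r+2q+1}.\tag{2}$$
By compactness, a direction exists. Conversely, every limit of directions of norm $1$ arises from such a sequence $z_k$: choose points far along the corresponding rays. Hence nonzero limits of directions are directions, and every direction satisfies (2).

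*Step 3. If $u$ is a direction with support $I$, then every nonzero $u'\ge0$ supported in $I$ is a direction.*

Scale $u$ so that $\min_{l\in I}u_l=1$. Suppose that $b+\mathbb R_{\ge0}u\subseteq T_{4C^2}$. We claim that $T$ contains every integer point
$$x=b+su+e,\qquad e\text{ supported in }I,\quad s\ge2C^2|e|.$$
We use induction on $\lceil|e|\rceil$. The case $|e|\le4C^2$ is immediate.

Otherwise, let $w$ be $e/C$ rounded towards zero, and let $y$ be $|e|u$ rounded up. Then $y_l\ge C|w_l|$ for all $l$. For $i\in[1,C]$ and $j\in[-C,C]$ we have $x+jy-iw=b+s'u+e'$, where
$$s'=s+j|e|,\qquad e'=(1-i/C)e+j(y-|e|u)+i(e/C-w).$$
The vector $e'$ is supported in $I$, and
$$|e'|\le(1-\tfrac1C)|e|+2C\le(1-\tfrac1{2C})|e|\le|e|-1,\qquad s'\ge(2C^2-C)|e|\ge2C^2|e'|.$$
These points lie in $T$ by induction. So $x\in T$ by (W), proving the claim.

Take a ray $b+\mathbb R_{\ge0}u$ in $T_{r+4C^2}$, and apply the claim to all its translates by vectors of norm at most $r$. This shows that $u+e$ is a direction whenever $e$ is supported in $I$ and $|e|\le\min_{l\in I}u_l/(2C^2)$. Finitely many such moves reach any nonnegative vector with support $I$. Smaller supports follow by taking limits.

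*Step 4. Conclusion.*

It suffices to find a direction with full support. Step 3 and (2) then show that $T$ contains every integer point above any given $b\in T_{2q+1}$.

We use induction on $m$. For $m=1$ we are done, so let $m\ge2$. By Steps 2 and 3, some unit vector, say $v=e_m$, is a direction. The set
$$T'=\{x\in\mathbb N^{m-1}:(x,l)\in T\text{ for all large }l\}$$
is therefore a $\Gamma$-closed set containing arbitrarily large cubes. By induction, $T'\supseteq c+\mathbb N^{m-1}$ for some $c$.

Put $u=(1,\dots,1,0)$ and fix $r\ge N$. Choose a ray $b+\mathbb R_{\ge0}v\subseteq T_R$, where $R\ge r+N$ is so large that $b_i\ge c_i+r$ for all $i<m$. For each integer point $b'$ with $|b'-b|\le r$, we claim that
$$b'+ku+lv\in T\qquad(k,l\in\mathbb N,\ l\ge Nk).$$
For $k<N$ this follows from the choice of $R$. For $k\ge N$ use induction on $k$. The assertion holds for all large $l$, because $T'\supseteq c+\mathbb N^{m-1}$. It follows for all $l\ge Nk$ by downward induction on $l$, using (Y). Indeed, $l+j\ge N(k-i)$ whenever $i\ge1$ and $j\ge-N$.

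Taking $l=Nk$ shows that $b+\mathbb R_{\ge0}(u+Nv)\subseteq T_{r-N}$. So $u+Nv$ is a direction with full support. ∎

### 3.3. Producing cubes

Let $n\ge1$. A subset of $\mathbb Z^n$ is *cofinal* if it meets every translate of $\mathbb N^n$. A statement about subsets of $\mathbb Z^n$ holds *eventually* if it holds after restriction to $c+\mathbb N^n$ for some $c\in\mathbb N^n$. A finite set $F$ *recurs in $Y$ along* a coset $Z$ if $\{z\in Z:z+F\subseteq Y\}$ is cofinal.

**Lemma 3.4.** *For each $M\ge1$ there are integers $P>0$ and $\beta\ne0$, depending only on $M,p,q$, with the following property. Let $Y\subseteq\mathbb Z^n$ satisfy* (1), *let $H$ be a subgroup of $\mathbb Z^n$, and let $F\subseteq\mathbb Z^n$ be finite with $0\in F$. Suppose that $z_0+PF\subseteq Y$ and that $Y\cap(z_0+PH)$ is cofinal. Then $\beta(F+\dots+F)$, with $M$ summands, recurs in $Y$ along $z_0+H$.*

*Proof.* Choose $j$ with $2^j\ge M$, and put $P=q^{2j+1}$ and $\beta=p^j(q-p)^{j+1}$. Call a finite set $G\subseteq\mathbb Z^n$ *$i$-good* if $q^iG$ recurs in $Y$ along $z_0+q^iH$. The set $\{0\}$ is $i$-good for every $i\le2j+1$.

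Suppose that $i\ge1$, that $z+q^iG\subseteq Y$ for some $z\in z_0+q^iH$, and that $G'$ is $i$-good. Choose $z'\in z_0+q^iH$, large in every coordinate, with $z'+q^iG'\subseteq Y$. Applying (1) to all pairs of points gives
$$z+\tfrac pq(z'-z)+q^{i-1}\big((q-p)G+pG'\big)\subseteq Y.$$
The base point lies in $z_0+q^{i-1}H$ and can be made arbitrarily large. So $(q-p)G+pG'$ is $(i-1)$-good.

In particular, $(q-p)F$ is $2j$-good. If $G$ is $i$-good with $i\ge2$, then combining it with $\{0\}$ shows that $pG$ and $(q-p)G$ are $(i-1)$-good. Combining these two shows that $p(q-p)(G+G)$ is $(i-2)$-good. Repeating this $j$ times proves the lemma. ∎

**Lemma 3.5.** *Let $S\subseteq\mathbb N^n$ be $\Gamma$-closed, and let $L$ be the group generated by $w_0,\dots,w_r\in\mathbb Z^n$. If $\sum_i[0,C]w_i$ recurs in $S$ along $z_0+L$, then $S$ eventually contains $z_0+L$.*

*Proof.* Suppose that $B=\sum_i[0,n_i]w_i$ recurs in $S$ along $z_0+L$, where all $n_i\ge C$. The set $Y=\{z:z+B\subseteq S\}$ satisfies (1). Take $P,\beta$ from Lemma 3.4 for $M=2C$.

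One of the finitely many cosets of $PL$ in $z_0+L$ meets $Y$ cofinally. In that coset choose $z_1,z_1+Pg\in Y$, where $g\in L$ has all entries at least $C\max_i|w_i|$. Apply Lemma 3.4 at $z_1$ with $F=\{0,g\}$ and $H=L$. Recentring the resulting progression shows that $[-C,C]y$ recurs in $Y$ along $z_0+L$, where $y=|\beta|g$.

If $z+[-C,C]y+B\subseteq S$, then (W) with $w=w_i$ gives $z+B+w_i\subseteq S$. So we may increase any $n_i$ by one and keep recurrence. It follows that every finite subset of $L$ recurs in $S$ along $z_0+L$.

By Dickson's lemma, the monoid $L\cap\mathbb N^n$ has finitely many generators $g_1,\dots,g_m$. Choose $s\in(z_0+L)\cap\mathbb N^n$, and put
$$T=\Big\{y\in\mathbb N^m:s+\sum_iy_ig_i\in S\Big\}.$$
This set is $\Gamma$-closed. For every $R$ there is $z\ge s$ in $z_0+L$ with $z+\sum_i[0,R]g_i\subseteq S$. Since $z-s\in L\cap\mathbb N^n$, the set $T$ contains a translate of $[0,R]^m$.

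By Lemma 3.3, for some $s'\in z_0+L$ the set $S$ contains $s'+(L\cap\mathbb N^n)=(z_0+L)\cap(s'+\mathbb N^n)$. ∎

### 3.4. Proof of (d)$\Rightarrow$(c)

Let $S\subseteq\mathbb N^n$ be $\Gamma$-closed. We use induction on $n$, the case $n=0$ being trivial. The complement of $c+\mathbb N^n$ in $\mathbb N^n$ is covered by finitely many hyperplanes $x_i=k$. On each of them, $S$ induces a $\Gamma$-closed subset of $\mathbb N^{n-1}$. It therefore suffices to show that $S$ is eventually Presburger.

We prove by induction on $r$ that $S\cap Z$ is eventually Presburger for every coset $Z$ of a subgroup $\Lambda\le\mathbb Z^n$ of rank $r$. Splitting $Z$ into finitely many cosets, we may assume that $\Lambda\subseteq M_0\mathbb Z^n$, for any $M_0$ fixed in advance.

If $S\cap Z$ is not cofinal, it is eventually empty. If its affine dimension is less than $r$, the induction hypothesis applies to the coset that it generates. So assume that $S\cap Z$ is cofinal and contains affinely independent points $a_0,\dots,a_r$.

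**Case (P).** Take $P,\beta$ from Lemma 3.4 for $M=(r+1)C$, and let $M_0=P$. Let $H$ be generated by the vectors $\beta(a_i-a_0)/P$. Then $PH$ has finite index in $\Lambda$.

Consider any coset $z_0+PH\subseteq Z$ that meets $S$ cofinally, with $z_0\in S$. Apply Lemma 3.4 with
$$F=\{0\}\cup\{(a_i-z_0)/P:0\le i\le r\}.$$
It shows that $\sum_i[0,C]w_i$ recurs in $S$ along $z_0+H$, where $w_i=\beta(a_i-z_0)/P$. The group generated by the $w_i$ contains $H$. By Lemma 3.5, $S$ eventually contains $z_0+PH$. Hence $S\cap Z$ is eventually a finite union of cosets of $PH$.

**Case (T).** Let $\Delta>0$ be the determinant of the triangular matrix $(v_1\ \cdots\ v_k)$. Write $v_1=\nu e_1$ and $\rho=t/\nu$, so that $\Delta\rho$ is an integer. Take $M_0=\Delta^2$, and put
$$\Lambda^+=\Delta^{-1}\Lambda\subseteq\Delta\mathbb Z^n,\qquad Z^+=Z+\Lambda^+,\qquad X=S\cap Z^+.$$
It suffices to show that $X$ is eventually Presburger. We first prove:

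$(*)$ *If $g\in\Lambda\cap\mathbb N^n$ is a difference of two points of $X$, then $z+\rho g\in X$ for all $z\in X$ that are sufficiently large in every coordinate.*

Write $g=s_1-s_0$ with $s_0,s_1\in X$. For $s_2,\dots,s_k\in X$, the equations $\sigma v_j=s_j-s_0$ have an integral solution $\sigma$, since their right sides are divisible by $\Delta$. Its first column is $g/\nu\ge0$. By triangularity, its $j$th column is nonnegative once $s_j$ is large enough in terms of $s_0,\dots,s_{j-1}$.

Using cofinality, fix suitable $s_2,\dots,s_{k-1}$, and let $s_k=z$ be large. Rule (T) gives $s_0+\sigma f=z+\rho g\in S$. Since $\rho g\in\Lambda^+$, this proves $(*)$.

Choose $a\in S\cap Z$ above all the $a_i$, and choose linearly independent $g_1,\dots,g_r$ among the vectors $a-a_i$. Let $L$ be the group generated by the $\rho g_i$. Iterating $(*)$ from a sufficiently large point shows that $X$ contains a translate of every finite subset of $L$. In particular, every element of $\Delta L\subseteq\Lambda$ is a difference of two points of $X$.

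Apply $(*)$ to the finitely many generators of the monoid $\Delta L\cap\mathbb N^n$. Put $L'=\rho\Delta L$, a subgroup of finite index in $\Lambda^+$. We obtain $c$ such that, whenever $c\le z\le z'$ and $z'-z\in L'$,
$$z\in X\Rightarrow z'\in X\quad\text{if }t>0,\qquad\qquad z'\in X\Rightarrow z\in X\quad\text{if }t<0.$$
Thus, on the part above $c$ of each coset of $L'$ in $Z^+$, either $X$ or its complement is upward closed. Such a set is determined by its finitely many minimal elements, so it is Presburger. ∎

## 4. Undecidable word problems

Assume that (d) fails. Then either all rules of $\Gamma$ are spineless, or none is tilted. We give one encoding for both cases. It uses the branching zero tests of [LMSS] and the exponential scale of [GS].

No rule in $\Gamma$ has an instance $x\le1$, or $x^j\le x$ with $j\ge2$, because such a rule is both prespinal and tilted. In particular, every variable of a rule occurs on its right side. It follows that $\{0\}$ is $\Gamma$-closed.

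**Lemma 4.1.** *Let $Q$ be finite, and let $S_q\subseteq\mathbb N^n$ be $\Gamma$-closed for each $q\in Q$. Then $S=\{(e_q,x):q\in Q,\ x\in S_q\}\subseteq\mathbb N^Q\times\mathbb N^n$ is $\Gamma$-closed.*

*Proof.* Suppose that $c+\sigma D\subseteq S$. Let $c_0$ and $a_i$ be the sums of the $Q$-coordinates of $c$ and $\sigma e_i$. Then $c_0+a\cdot d=1$ for all $d\in D$.

If $c_0=1$, then $a=0$. If $c_0=0$, then $a\neq0$ and $x^{a\cdot\mathbf 1}\le x$ is an instance of the rule. Hence $a=e_i$ for some $i$, and $d_i=1$ for all $d$. In both cases, $c+\sigma\mathbf 1$ and all the $c+\sigma d$ have the same $Q$-part $e_q$. Now use the closure of $S_q$. ∎

Write points of $\mathbb N^4$ as $(X_1,Y_1,X_2,Y_2)$. For an integer $K\ge2$ and $A\subseteq\mathbb N^2$, define $\Omega(A)\subseteq\mathbb N^4$ as follows.

- If all rules are spineless, $\Omega(A)$ consists of the points with $(Y_1,Y_2)=(K^{m_1},K^{m_2})$ for some $(m_1,m_2)\in A$.
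- Otherwise, $\Omega(A)$ consists of the points with $Y_i\ge K^{X_i}$ for $i=1,2$, subject to the condition that $(X_1,X_2)\in A$ if both are equalities.

The second definition stores $A$ at the extreme points of a convex region. Monniaux [Mo] uses a related convexity idea for polyhedral invariants.

**Lemma 4.2.** *For all sufficiently large $K$, every $\Omega(A)$ is $\Gamma$-closed.*

*Proof.* The spineless case is immediate from the following theorem of [GS, §8].

> If $[\mathbf 1,D]$ is spineless, then every sufficiently large $K$ has this property. Whenever $a,a'\in\mathbb N^k$ and $c,c'\in\mathbb N$ are such that $c+a\cdot d$ and $c'+a'\cdot d$ are powers of $K$ for all $d\in D$, some $d\in D$ satisfies both $a\cdot d=a\cdot\mathbf 1$ and $a'\cdot d=a'\cdot\mathbf 1$.

In the other case no rule is tilted. Let $K\ge2$ exceed all exponents in $\Gamma$. Suppose that $c+\sigma d=(X_1^d,Y_1^d,X_2^d,Y_2^d)\in\Omega(A)$ for every $d\in D$. Write $z=c+\sigma\mathbf 1=(X_1,Y_1,X_2,Y_2)$, and let $J=\{i:Y_i\le K^{X_i}\}$. For $i\in J$ and $d\in D$,
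$$K^{X_i^d}\le Y_i^d\le(K-1)Y_i<K^{X_i+1},$$
so $X_i^d\le X_i$.

Let $a$ be the sum of the $X_i$-rows of $\sigma$, and $b$ the sum of its $Y_i$-rows, both over $i\in J$. Then $a\cdot d\le a\cdot\mathbf 1$ for all $d$. Since the rule is not tilted, some $d$ has $a\cdot d=a\cdot\mathbf 1$ and $b\cdot d\le b\cdot\mathbf 1$.

For this $d$ and all $i\in J$, the first relation gives $X_i^d=X_i$. Hence $Y_i^d\ge K^{X_i}\ge Y_i$, and the second relation forces $Y_i^d=K^{X_i}=Y_i$. So $z$ satisfies both inequalities defining $\Omega(A)$. If both are equalities, then $J=\{1,2\}$ and $z=c+\sigma d\in\Omega(A)$. ∎

### The machine

Fix such a $K$. Take a deterministic two-counter machine with initial label $\ell_0$ and halting label $\ell_h$. Every label $\ell\neq\ell_h$ carries one of two commands:

- *Increment:* increase counter $i$ and go to $\ell'$.
- *Test:* if counter $i$ is positive, decrease it and go to $\ell'$; otherwise go to $\ell''$.

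Let $A_\ell$ be the set of counter values from which the machine, started at $\ell$, reaches $(\ell_h,0,0)$. We choose the machine so that $A_{\ell_0}$ is undecidable [Mi].

Put $\Omega_\ell=\Omega(A_\ell)$. Let $\phi_i:\mathbb N^4\to\mathbb N^4$ replace $(X_i,Y_i)$ by $(X_i+1,KY_i)$. Under either definition of $\Omega$ we have:

- **(Ω1)** $(m_1,K^{m_1},m_2,K^{m_2})\in\Omega_\ell\iff(m_1,m_2)\in A_\ell$.
- **(Ω2)** For an increment, $\phi_i(z)\in\Omega_{\ell'}$ implies $z\in\Omega_\ell$.
- **(Ω3)** For a test, $z\in\Omega_{\ell'}$ implies $\phi_i(z)\in\Omega_\ell$. Also, if $z\in\Omega_{\ell''}$ has $Y_i=1$, then $z\in\Omega_\ell$.

### The presentation

The generators are six *registers* $x_i,y_i,y_i'$ ($i=1,2$) and the following *states*: $g$, a state $z_\rho$ for each register $\rho$, the labels $\ell$, and a state $\ell^*$ for each $\ell\ne\ell_h$.

The finite set $E$ of relations contains
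$$z_\rho\rho'\le z_\rho\ \ (\rho'\ne\rho\text{ a register}),\qquad z_\rho\le g,\qquad\ell y_i'\le\ell y_i,\qquad\ell_hy_1y_2\le g.\tag{3}$$
For each increment it contains
$$\ell\le\ell^*\vee z_{y_i'},\qquad\ell^*y_i\le\ell^*(y_i')^K,\qquad\ell^*\le\ell'x_i\vee z_{y_i}.\tag{4}$$
For each test it contains
$$\ell x_i\le\ell^*\vee z_{y_i'},\qquad\ell^*y_i^K\le\ell^*y_i',\qquad\ell^*\le\ell'\vee z_{y_i},\qquad\ell y_i\le\ell''y_i\vee z_{y_i}\vee z_{y_i'}.\tag{5}$$
Encode a configuration by the monomial
$$u(\ell,m)=\ell\,x_1^{m_1}y_1^{K^{m_1}}x_2^{m_2}y_2^{K^{m_2}}.$$

**Proposition 4.3.** *The relations $E$ imply $u(\ell_0,m)\le g$ in $\mathsf{CRL}+\Gamma$ if and only if $m\in A_{\ell_0}$.*

*Proof.* Read the relations from left to right as rewriting steps on joins of monomials. A monomial with state $z_\rho$ and no occurrence of $\rho$ rewrites to $g$.

Suppose that the machine moves from $(\ell,m)$ to $(\bar\ell,\bar m)$. A zero test is simulated by the last relation of (5). An increment or decrement is simulated by the first three relations of (4) or (5), repeating the second until $y_i$ is exhausted, followed by $\bar\ell y_i'\le\bar\ell y_i$. In each case $u(\ell,m)$ rewrites to $u(\bar\ell,\bar m)\vee g$. So if $m\in A_{\ell_0}$, then $u(\ell_0,m)$ rewrites to $g$ in finitely many steps.

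For the converse, identify monomials with their exponent vectors. On register vectors define $\pi=(x_1,y_1+y_1',x_2,y_2+y_2')$. Put
$$S_g=\{0\},\qquad S_{z_\rho}=\{c:c_\rho=0\},\qquad S_\ell=\pi^{-1}\Omega_\ell.$$
For an increment, let $\pi_\ell$ be $\pi$ with its $i$th pair replaced by $(x_i+1,Ky_i+y_i')$, and put $S_{\ell^*}=\pi_\ell^{-1}\Omega_{\ell'}$. For a test, replace that pair by $(x_i+1,y_i+Ky_i')$, and put $S_{\ell^*}=\pi_\ell^{-1}\Omega_\ell$.

All these sets are $\Gamma$-closed. Lemma 4.1 combines them into a $\Gamma$-closed set $S$ of monomials.

We check that $S$ *respects* each relation $s\le t_1\vee\dots\vee t_l$ in $E$. This means that if $c+t_j\in S$ for all $j$, then $c+s\in S$. Such a $c$ must consist of registers. For (3) the check is immediate.

- In (4), the hypotheses of the first relation force $y_i'=0$ in $c$. Then $\pi_\ell(c)=\phi_i(\pi c)$, and (Ω2) applies. The second relation preserves $\pi_\ell$. In the third, $y_i=0$ in $c$, so $\pi_\ell(c)=\pi(c+e_{x_i})$.
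- In (5), the first relation forces $y_i'=0$, so $\pi_\ell(c)=\pi(c+e_{x_i})$. The second preserves $\pi_\ell$. In the third, $y_i=0$, so $\pi_\ell(c)=\phi_i(\pi c)$ and (Ω3) applies. In the fourth, $\pi(c+e_{y_i})$ has $Y_i=1$, and (Ω3) applies again.

In $\mathbf P(\{S\})$, interpret each generator $a$ as $\gamma\{e_a\}$. A monomial $s$ then has value $\gamma\{s\}$. Every basic set containing all the $t_j$ contains $s$, so the relations $E$ hold.

If $m\notin A_{\ell_0}$, then $g\in S$, while $u(\ell_0,m)\notin S$ by (Ω1). Thus $u(\ell_0,m)\le g$ fails in this algebra, which satisfies $\Gamma$ by Lemma 2.1. ∎

This proves (b)$\Rightarrow$(d) and completes the proof of **Theorem 1**.

*Remark.* The algebra $\mathbf P(\{S\})$ is bounded, and it is involutive when $0$ is interpreted as $S$. Section 2 also covers bounds and involution. So Theorem 1 holds, with the same criterion, for extensions of classical multiplicative-additive linear logic by $\Gamma$.

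## 5. Provability

### Proof of Theorem 2

If (d) holds, apply Theorem 1. If the rules are non-duplicating, cut elimination holds [GJ], and no sequent in a cut-free proof is longer than the end sequent. Provability is then decidable.

Suppose that neither condition holds. We show that a duplicating rule can produce arbitrarily many copies of the hypotheses $E$.

Let $\mathcal V=\mathsf{CRL}+\Gamma$. For each rule of $\Gamma$, choose a minimal nonempty subset of its joinands for which the rule remains valid in $\mathcal V$. The resulting rules axiomatize $\mathcal V$, so one of them, $[\mathbf 1,D]$, is duplicating. Renumber its variables so that some $d\in D$ has $d_1\ge2$, and put
$$D'=\{d\in D:d_1\le1\}.$$

There is a $\Gamma$-closed set $U\subseteq\mathbb N^k$ with $D'\subseteq U$ and $\mathbf 1\notin U$. If $D'$ is empty, take $U=\varnothing$. Otherwise $[\mathbf 1,D']$ fails in $\mathcal V$ by minimality, and Lemma 2.1(i) applied to a counterexample gives $U$.

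Fix $m\in\mathbb N^2$ and let $u=u(\ell_0,m)$. Add to the presentation of §4 new registers $a_1,\dots,a_k$, new states $s_0,s_1$, and the relations
$$s_0\le g\vee u,\qquad s_0\le g\vee s_1a^{\mathbf 1},\qquad s_1a^d\le g\ \ (d\in D'),\qquad s_1a^d\le s_0\ \ (d\in D\setminus D').\tag{6}$$
Now regard all generators as variables. Let $\tau$ be the meet of $1$ and the terms $s\to t$, for all relations $s\le t$ in $E$ or (6). Then $\tau\le1$ and $\tau s\le t$ are valid in $\mathsf{CRL}$. We claim that
$$\mathcal V\models s_0\tau^5\le g\iff m\in A_{\ell_0}.\tag{7}$$
This gives the required undecidability.

For any $j\ge0$, apply $[\mathbf 1,D]$ to $a_1\tau^3,a_2,\dots,a_k$ to obtain
$$\begin{aligned}
s_0\tau^{j+5}&\le g\vee s_1(a_1\tau^3)a_2\cdots a_k\,\tau^{j+1}\\
&\le g\vee\bigvee_{d\in D}s_1a^d\tau^{3d_1+j+1}\\
&\le g\vee s_0\tau^{j+6}.
\end{aligned}$$
In the last step, the joinands with $d\in D'$ lie below $g$, and the others have $3d_1\ge6$. Hence $s_0\tau^5\le g\vee s_0\tau^J$ for every $J$.

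If $m\in A_{\ell_0}$, then $u$ rewrites to $g$ in some number $J$ of steps. Each step uses one factor $\tau$, so $u\tau^J\le g$. The first relation of (6) gives $s_0\tau^{J+1}\le g$. Therefore $s_0\tau^5\le g$.

If $m\notin A_{\ell_0}$, extend the set $S$ of §4 as follows. At each old state $q$ take $S_q\times\{0\}$, at $s_0$ take $\varnothing$, and at $s_1$ take $\{0\}\times U$. The resulting set is $\Gamma$-closed by Lemma 4.1, and it still respects $E$.

It also respects (6), because $c+g\in S$ forces $c=0$. The first two relations are respected vacuously, since $u\notin S$ and $\mathbf 1\notin U$. The third is respected since $D'\subseteq U$. The fourth is respected vacuously.

In $\mathbf P(\{S\})$ we therefore have $\tau=1$ and $s_0\not\le g$. This proves (7). ∎

### Proof of Corollary 4

The axiom is equivalent to the simple rule $[\mathbf 1,D]$ with $D=\{d\in\mathbb N^n:\sum_id_i\in P\}$ [GS, §5].

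In the cases listed as decidable, this rule is prespinal. It is also tilted: take $(a,b)=(\mathbf 1,0)$ if $\max P<n$, and $(a,b)=(0,\mathbf 1)$ if $P=\{m\}$ with $m>n$.

If $P$ has two positive elements, the rule is spineless [GS, §5]. If $P=\{0,m\}$ with $m>n$, it is not tilted. Indeed, given $a,b$, choose $i$ maximizing $(a_i,-b_i)$ lexicographically. The tilting condition fails at $d=me_i$ if this maximum is at least $(0,0)$, and at $d=0$ otherwise. So (d) fails in both remaining cases.

In these cases $\max P\ge2$. Every subset of $\{0,1\}^k$ is then closed under the rule, since $c+\sigma D\subseteq\{0,1\}^k$ forces $\sigma=0$. By Lemma 2.1(iii), the variety satisfies no non-duplicating rule $[\mathbf 1,D'']$ with $\mathbf 1\notin D''$.

The variety is nevertheless proper, since the axiom fails at $x=\{1\}$ in the powerset algebra of $(\mathbb N,+)$. So it has no non-duplicating axiomatization, and Theorems 1 and 2 apply. ∎

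## 6. Uninorm logic

For chains we use certificates defined with real coefficients. Call a subset of $\mathbb Z^n$ *polyhedral* if it is the set of integer points of a finite Boolean combination of real affine half-spaces.

The next lemma also follows from the description of preorders in [DMS, Theorem C]. We give a short direct proof.

**Lemma 6.1.** *Let $A$ be a commutative residuated chain, $h:\mathbb N^n\to A$ a monoid homomorphism, and $b\in A$. Then $S=\{x:h(x)\le b\}$ is polyhedral.*

*Proof.* We first prove an auxiliary statement by induction on $r$: if $Q$ is a submonoid of $\mathbb Z^r$ with $Q\cup-Q=\mathbb Z^r$, and $J\subseteq\mathbb Z^r$ satisfies $J-Q\subseteq J$, then $J$ is polyhedral.

This is clear if $Q=\mathbb Z^r$. Otherwise take $g\notin Q$. No positive multiple $kg$ lies in $Q$, since $-g\in Q$ and $g=kg+(k-1)(-g)$. By Carathéodory's theorem, $g$ is outside the real convex cone generated by $Q$. So some nonzero real linear form $\lambda$ is nonnegative on $Q$. It follows that every integer point with $\lambda>0$ lies in $Q$.

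Let $\alpha=\sup\lambda(J)$, possibly infinite. Integer points with $\lambda<\alpha$ lie in $J$, and those with $\lambda>\alpha$ do not. Those with $\lambda=\alpha$, if there are any, form a coset of a lattice of smaller rank, where induction applies. This proves the auxiliary statement.

Now put $Q=\{x-y:x,y\in\mathbb N^n,\ h(x)\ge h(y)\}$ and $L=Q\cap-Q$. Then $Q$ is a submonoid with $Q\cup-Q=\mathbb Z^n$.

If $g=x-y$ and $h(x)\ge h(y)$, then $h(z+g)\ge h(z)$ for all $z\ge y$. The intersection of $L$ with each closed orthant is a finitely generated monoid. So we can choose $c\in\mathbb N^n$ such that $h(z+g)\ge h(z)$ for all $z\ge c$ and all generators $g$ of these monoids.

Let $z,z'\ge c$ with $z'-z\in Q$. We claim that $h(z)\le h(z')$. If $z'-z\notin L$, this follows from $z-z'\notin Q$. If $z'-z\in L$, write it as a sum of generators from one orthant. The resulting path from $z$ to $z'$ stays coordinatewise between them, hence above $c$, and $h$ does not decrease along it.

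Thus $S$ agrees on $c+\mathbb N^n$ with $J=(S\cap(c+\mathbb N^n))-Q$, which is polyhedral. The rest of $\mathbb N^n$ is covered by finitely many hyperplanes $x_i=k$. On each of them, $S$ has the same form with $h(ke_i)\to b$ in place of $b$. Induction on $n$ completes the proof. ∎

To enumerate polyhedral certificates, we replace their coefficients by algebraic numbers. For $\theta,\theta'\in\mathbb R^m$, write $\theta\sim\theta'$ if $(1,\theta)$ and $(1,\theta')$ satisfy exactly the same rational linear relations.

**Lemma 6.2.** *If $X\subseteq\mathbb R^m$ is semialgebraic over $\mathbb Q$ and $\theta\in X$, then $X$ contains a point $\theta'\sim\theta$ with real algebraic coordinates.*

*Proof.* Let $t=(t_1,\dots,t_s)$ be a transcendence basis of $\mathbb Q(\theta)$. Let $\omega$ be a primitive element of $\mathbb Q(\theta)$ over $\mathbb Q(t)$, with monic minimal polynomial $\mu(t,Y)$. Choose a nonzero $\delta\in\mathbb Q[t]$ such that $R_0=\mathbb Q[t,1/\delta]$ contains the coefficients of $\mu$, and $R=R_0[\omega]$ contains every $\theta_i$. Then $R\cong R_0[Y]/(\mu)$ is a free $R_0$-module of finite rank.

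The root $\omega$ is simple. So for real $t'$ near $t$, the polynomial $\mu(t',Y)$ has a real root $\omega'$ near $\omega$. The assignment $t\mapsto t'$, $\omega\mapsto\omega'$ defines a homomorphism $R\to\mathbb R$, which sends $\theta$ to a nearby point $\theta'$.

All rational polynomial equations satisfied by $\theta$ hold at $\theta'$. Any finitely many strict inequalities also persist if $t'$ is close enough to $t$. Hence $\theta'\in X$ for all $t'$ near $t$.

It remains to prevent new linear relations. For $a\in\mathbb Q^{m+1}$ put $\alpha_a=a_0+\sum_ia_i\theta_i$. The determinant of multiplication by $\alpha_a$ on $R$ is a polynomial in $a$ with coefficients in $R_0$. It therefore has the form $G_a(t)/\delta^e$, with $G_a\in\mathbb Q[t]$ of degree at most $B$, where $e$ and $B$ do not depend on $a$.

If $\alpha_a\ne0$, this determinant is nonzero, and $\alpha_a$ divides it in $R$. So the image of $\alpha_a$ is nonzero whenever $G_a(t')\ne0$.

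Choose distinct primes $p_i>B$, and take $t_i'\in\mathbb Q+2^{1/p_i}$ close to $t_i$. The field $\mathbb Q(t')$ has degree $\prod_ip_i$. Hence no nonzero rational polynomial of degree at most $B$ vanishes at $t'$. Thus $\theta'\sim\theta$, and $\theta'$ is algebraic. ∎

We also use Khinchin's flatness theorem (see [KL]): for $r\ge1$, a convex body in $\mathbb R^r$ without integer points has width at most a constant depending only on $r$, with respect to some nonzero integer linear form.

The same holds for any nonempty open convex set without integer points. To see this, exhaust the set by an increasing sequence of convex bodies containing a fixed ball. The ball leaves only finitely many possible forms, so one form works for the whole sequence.

**Lemma 6.3.** *Consider sentences*
$$\exists\theta\in\mathbb R^m\ \forall x\in\mathbb Z^r\ \psi(\theta,x),$$
*where $\psi$ is a Boolean combination of affine inequalities in $x$ whose coefficients are integer linear combinations of $1,\theta_1,\dots,\theta_m$. The true sentences of this form are recursively enumerable.*

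*Proof.* Write $\neg\psi$ as a finite disjunction of systems of equations and strict inequalities. A *refutation* of such a system $\Sigma$ at $\theta$ is a finite tree built by the following steps.

1. If $\Sigma$ contains equations, determine their integer solutions. If there are none, stop. Otherwise they form a coset of a lattice. Parametrize it bijectively by some $\mathbb Z^{r'}$, substitute into the inequalities, and refute the resulting system.
2. If $\Sigma$ has only strict inequalities and no real solution, stop.
3. Otherwise, give a nonzero integer vector $w$ and an integer $B$ such that all real solutions satisfy $|w\cdot x|\le B$. Refute $\Sigma\wedge(w\cdot x=j)$ for each $j\in[-B,B]$.

A refuted system has no integer solution. Conversely, every system without integer solutions has a refutation. Flatness supplies step 3 in positive dimension, and the following step 1 lowers the dimension. In dimension zero, real and integer solutions coincide.

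Fix a refutation at $\theta$. Its uses of step 1 depend only on the $\sim$-class of $\theta$. By Tarski's quantifier elimination, its uses of steps 2 and 3 impose a semialgebraic condition on $\theta$, defined over $\mathbb Q$.

So if the sentence is true, Lemma 6.2 provides a real algebraic $\theta'$ at which all the finitely many systems have refutations.

At algebraic parameters a refutation can be checked effectively. Step 1 is integer linear algebra after choosing a basis of the number field. Steps 2 and 3 are decided by Tarski's procedure. We can therefore enumerate algebraic parameters and refutations, and check each candidate. ∎

### Proof of Theorem 3

Let $\mathcal K$ be one of the stated classes of chains. By Lemmas 2.2 and 6.1, a quantifier-free formula is satisfiable in $\mathcal K$ exactly when it has a polyhedral certificate.

Enumerate all tuples of Boolean combinations of half-spaces, leaving their coefficients as parameters $\theta$, and restrict the sets they define to $\mathbb N^n$. For each tuple, the assertion that some choice of $\theta$ gives a certificate is a sentence of the form in Lemma 6.3. Hence the satisfiable formulas are recursively enumerable. The unsatisfiable ones are recursively enumerable too, so the universal theory of $\mathcal K$ is decidable.

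Finally, by [MM], $\alpha_1,\dots,\alpha_k\vdash_{\mathbf{UL}}\beta$ holds exactly when
$$1\le\alpha_1\ \&\ \cdots\ \&\ 1\le\alpha_k\ \Longrightarrow\ 1\le\beta$$
holds in all bounded pointed commutative residuated chains. The same is true of $\mathbf{IUL}$ and the involutive chains. Both logics are therefore decidable. ∎

## References

- **[BvA]** W. J. Blok and C. J. van Alten, The finite embeddability property for residuated lattices, pocrims and BCK-algebras, *Algebra Universalis* 48 (2002).
- **[DMS]** J. Draisma, G. Metcalfe and S. Santschi, The space of preorders on a commutative monoid, arXiv:2607.07473 (2026).
- **[ES]** S. Eilenberg and M.-P. Schützenberger, Rational sets in commutative monoids, *J. Algebra* 13 (1969).
- **[GGRS]** N. Galatos, V. Greati, R. Ramanayake and G. St. John, Complexities of well-quasi-ordered substructural logics, arXiv:2504.21674 (2025).
- **[GJ]** N. Galatos and P. Jipsen, Residuated frames with applications to decidability, *Trans. Amer. Math. Soc.* 365 (2013).
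- **[GS]** N. Galatos and G. St. John, Most simple extensions of $\mathsf{FL_e}$ are undecidable, *J. Symbolic Logic* 87 (2022). Section numbers refer to arXiv:2005.00645.
- **[Gi]** J.-Y. Girard, Linear logic, *Theoret. Comput. Sci.* 50 (1987).
- **[HK]** D. G. Hoffman and D. A. Klarner, Sets of integers closed under affine operators: the finite basis theorem, *Pacific J. Math.* 83 (1979).
- **[KL]** R. Kannan and L. Lovász, Covering minima and lattice-point-free convex bodies, *Ann. of Math.* 128 (1988).
- **[Le]** J. Leroux, The general vector addition system reachability problem by Presburger inductive invariants, *Log. Methods Comput. Sci.* 6 (2010).
- **[LMSS]** P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar, Decision problems for propositional linear logic, *Ann. Pure Appl. Logic* 56 (1992).
- **[MM]** G. Metcalfe and F. Montagna, Substructural fuzzy logics, *J. Symbolic Logic* 72 (2007).
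- **[Mi]** M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
- **[Mo]** D. Monniaux, On the decidability of the existence of polyhedral invariants in transition systems, *Acta Informatica* 56 (2019).
- **[vA]** C. J. van Alten, The finite model property for knotted extensions of propositional linear logic, *J. Symbolic Logic* 70 (2005).
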